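\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem*{Prop*}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hall}{Hall}
\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}\newcommand{\bL}{\mathbf L}

\title{Frattini Argument for Hall subgroups\\ and for maximal $\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

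\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $A$ be a normal subgroup of a finite group $G$ and $P$ a Sylow $2$-subgroup of $G$. It is proved that $G=AN_G(H)$ for some $\pi$-Hall subgroup $H$ of $A$ if and only if $AP$ has a $\pi$-Hall subgroup. If $\{2,3\}\nsubseteq\pi$, then, with no hypothesis on $G$, the same factorization holds for some maximal $\pi$-subgroup $H$ of $A$. This fails for every finite set $\pi$ containing $2$ and~$3$.
\end{abstract}

\section*{Introduction}

Many inductive proofs in finite group theory rest on the following consequence of Sylow's theorem.

\begin{Prop*}{\rm\bf (Frattini Argument)}
If $H$ is a Sylow subgroup of a normal subgroup $A$ of a finite group $G$, then $G=AN_G(H)$.
\end{Prop*}

For any $H\le A$, this factorization says that the conjugacy class $H^A=\{H^a\mid a\in A\}$ is $G$-invariant. It holds if $H$ is {\it pronormal} in $G$, that is, if $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for all $g\in G$.

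From now on $\pi$ is a set of primes, and all groups other than algebraic groups are finite. A subgroup is {\it $\pi$-maximal} if it is maximal by inclusion among the $\pi$-subgroups. A $\pi$-subgroup whose index has no prime divisors in $\pi$ is a {\it $\pi$-Hall subgroup}. We write $\Hall_\pi(G)$ for the set of $\pi$-Hall subgroups of $G$, and $G\in E_\pi$ if this set is nonempty. For $\pi=\{p\}$ both notions give the Sylow $p$-subgroups.

Revin and Vdovin \cite{RV14} proved that if $G\in E_\pi$ and $A\unlhd G$, then $G=AN_G(H)$ for some $H\in\Hall_\pi(A)$. In \cite{RV15} they showed that $H$ can be chosen pronormal in $G$. A variant for Hall subgroups lying in a given class of groups is used by Guo and Revin \cite{GR}. For $2\notin\pi$, the Frattini Argument for $\pi$-Hall subgroups also follows from Gross's theorem that they are conjugate \cite{Gross}. All these results require Hall subgroups to exist. An unconditional analog is known for maximal solvable subgroups, by a theorem of Zenkov, Monakhov and Revin \cite{ZMR}.

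We strengthen the theorems of \cite{RV14,RV15} in two ways, using the classification of finite simple groups. First, we replace the hypothesis $G\in E_\pi$ by a necessary and sufficient one, and we find one subgroup that serves all normal subgroups at once.

\begin{Theo}\label{T1}
Let $\pi$ be any set of primes, $A\unlhd G$, and let $P$ be a Sylow $2$-subgroup of $G$. The following are equivalent:
\begin{itemize}
\item[$(1)$] $AP\in E_\pi$;
\item[$(2)$] $G=AN_G(H)$ for some $H\in\Hall_\pi(A)$;
\item[$(3)$] there is $H\in\Hall_\pi(A)$ such that $H\cap B$ is pronormal in $G$ for every $B\unlhd G$.
\end{itemize}
\end{Theo}

Second, we dispense with the existence of Hall subgroups altogether. This is the principal result.

\begin{Theo}\label{T2}{\em (Frattini Argument for $\pi$-maximal subgroups)}
Suppose that $\{2,3\}\nsubseteq\pi$. Then every finite group $G$ has a $\pi$-subgroup $H$ such that, for every $A\unlhd G$,
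\begin{itemize}
\item[$(1)$] $H\cap A$ is $\pi$-maximal in $A$, and $HA/A$ is $\pi$-maximal in $G/A$;
\item[$(2)$] $G=AN_G(H\cap A)$;
\item[$(3)$] $H\cap A\in\Hall_\pi(A)$ whenever $A\in E_\pi$.
\end{itemize}
\end{Theo}

For example, every normal subgroup of a finite group is supplemented by the normalizer of one of its maximal subgroups of odd order, maximality being taken among the subgroups of odd order.

\begin{Rem}\label{R1}
If $G\in E_\pi$, then $AP\in E_\pi$. Indeed, let $K\in\Hall_\pi(G)$. For $2\notin\pi$ we have $K\cap A\in\Hall_\pi(AP)$. For $2\in\pi$ we may assume $P\le K$, and then $(K\cap A)P\in\Hall_\pi(AP)$. So Theorem~\ref{T1} contains the results of \cite{RV14,RV15} quoted above.
\end{Rem}

\begin{Rem}\label{R2}
The restriction on $\pi$ in Theorem~\ref{T2} is sharp. Let $\pi$ be a finite set containing $2$ and $3$. We construct $A\unlhd G$ such that $G\ne AN_G(H)$ whenever $H$ is $\pi$-maximal in $A$, and also whenever $H=K\cap A$ with $K$ $\pi$-maximal in $G$.

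By Dirichlet's theorem there is a prime $q\equiv7\pmod{144}$ with $q\equiv2\pmod s$ for all $s\in\pi\setminus\{2,3\}$. Then $q\notin\pi$, and the $\pi$-parts of $q-1$ and $q+1$ are $6$ and $8$. By Dickson's list, a $\pi$-subgroup of $S=\PSL_2(q)$ is a $2$-group, or lies in a $\pi$-Hall subgroup $\Sym_3$ of the normalizer of a Sylow $3$-subgroup, or is isomorphic to $\Alt_4$ or $\Sym_4$. Each of these lies in a subgroup $\Sym_4$ of $S$, and such a subgroup is self-normalizing in $\PGL_2(q)$.

Take a prime $t\notin\pi$, an involution $\delta\in\PGL_2(q)\setminus S$, a $t$-cycle $\rho\in\Sym_t$, and an involution $\tau\in\Sym_t$ inverting $\rho$. In $\PGL_2(q)\wr\Sym_t$ put
$$A=S_1\times\dots\times S_t,\qquad G=\langle A,\ \rho,\ (\delta,\dots,\delta)\tau\rangle,$$
where the $S_i$ are the copies of $S$. Then $G/A$ is dihedral of order $2t$, and $N_G(S_i)$ induces $\PGL_2(q)$ on $S_i$. Hence $G\ne AN_G(H)$ as soon as $H\cap S_i\cong\Sym_4$ for some $i$. This is the case if $H$ is $\pi$-maximal in $A$. Now let $H=K\cap A$ with $K$ $\pi$-maximal in $G$. Since $|KA/A|\le2$, we have $N_K(S_i)=H$ for some $i$. Choose $U\cong\Sym_4$ in $S_i$ containing the $i$th coordinate projection of $H$. Distinct $K$-conjugates of $U$ lie in distinct factors, so they generate a $\pi$-group normalized by $K$. Thus $H\cap S_i=U$.
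\end{Rem}

\begin{Cor}\label{C1}
Let $A\unlhd G$ and let $P$ be a Sylow $2$-subgroup of $G$. Then $G\in E_\pi$ if and only if $AP\in E_\pi$ and $G/A\in E_\pi$. In this case $N_G(H)$ contains a $\pi$-Hall subgroup of $G$ for every $H$ as in Theorem~{\rm\ref{T1}(2)}. In particular, a group with a normal $E_\pi$-subgroup of odd index satisfies~$E_\pi$.
\end{Cor}

\begin{Cor}\label{C2}
Let $\pi$ be finite. Every normal subgroup $A$ of every finite group $G$ has a $\pi$-maximal subgroup $H$ with $G=AN_G(H)$ if and only if $\{2,3\}\nsubseteq\pi$.
\end{Cor}

\begin{Cor}\label{C3}
If $\{2,3\}\nsubseteq\pi$, $A\le\Aut(G)$ and $(|G|,|A|)=1$, then $G$ has an $A$-invariant $\pi$-maximal subgroup.
\end{Cor}

We do not determine which infinite sets $\pi\supseteq\{2,3\}$ have the property in Corollary~\ref{C2} (the set of all primes trivially has it). Nor do we claim pronormality in Theorem~\ref{T2}.

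\section{Preliminary results}

We write $n_r$ for the $r$-part of an integer $n$, and $\pi(G)$ for the set of prime divisors of $|G|$. A group is {\it $\pi$-separable} if each of its composition factors is a $\pi$-group or a $\pi'$-group. The Odd Order Theorem is used without mention.

\begin{Lemma}\label{base}
Let $A\unlhd G$.
\begin{itemize}
\item[$(1)$] If $H\in\Hall_\pi(G)$, then $H\cap A\in\Hall_\pi(A)$ and $HA/A\in\Hall_\pi(G/A)$.
\item[$(2)$] The $\pi$-maximal subgroups of a $\pi$-separable group are $\pi$-Hall subgroups and are conjugate.
\item[$(3)$] If $H$ is $\pi$-maximal in $G$, then $N_A(H\cap A)/(H\cap A)$ is a $\pi'$-group.
\item[$(4)$] Hall subgroups of simple groups are pronormal.
\item[$(5)$] Let $G=AB$ with $(|A|,|B|)=1$. If $G$ acts on a set and $A$ is transitive on it, then $B$ has a fixed point.
\end{itemize}
\end{Lemma}

\begin{proof}
For (1) and (2) see \cite{Hall}. Part (3) is the Wielandt--Hartley theorem \cite{Hartley}, part (4) is \cite[Theorem~1]{VR12}, and part (5) is Glauberman's lemma \cite[Lemma~3.24]{Isaacs}.
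\end{proof}

The next two lemmas reduce our theorems to simple groups. They adapt the reductions in \cite{RV14,RV15}. The {\it projection} of a subgroup $H$ to a section $X/Y$ is $(H\cap X)Y/Y$.

\begin{Lemma}\label{glue}
Let $1=A_0<\dots<A_n=A$ be part of a chief series of $G$. Suppose that a $G$-invariant conjugacy class $\mathcal V_i$ of $\pi$-maximal subgroups is given in each $A_i/A_{i-1}$. Then the subgroups of $A$ with projections in $\mathcal V_1,\dots,\mathcal V_n$ form exactly one conjugacy class of $A$. If $H$ is one of them, $B\unlhd G$ and $B\le A$, then:
\begin{itemize}
\item[$(1)$] the factors of any other $G$-chief series of $A$ can be matched with the $A_i/A_{i-1}$ by $G$-isomorphisms preserving the projections of $H$;
\item[$(2)$] $H\cap B$ and $HB/B$ are $\pi$-maximal in $B$ and $A/B$, and $G=BN_G(H\cap B)$;
\item[$(3)$] if the members of each $\mathcal V_i$ are pronormal in $A_i/A_{i-1}$, then $H\cap B$ is pronormal in $G$.
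\end{itemize}
\end{Lemma}

\begin{proof}
Put $M=A_1$ and take $V\in\mathcal V_1$. By induction on $n$, the subgroups $X/M$ of $A/M$ with the prescribed projections form one class. For such $X$ we have $X=MN_X(V)$, and $N_M(V)/V$ is a $\pi'$-group. So $N_X(V)$ is $\pi$-separable, and its $\pi$-Hall subgroups are exactly the subgroups $H$ with $HM=X$ and $H\cap M=V$. Lemma~\ref{base}(2) gives the first assertion.

(1) As in the proof of the Jordan--H\"older theorem, two $G$-chief series are connected by changing one term at a time. Modulo the preceding term, such a change replaces $1<M_1<M_1\times M_2$ by $1<M_2<M_1\times M_2$. Let $L$ be the projection of $H$ to $M_1\times M_2$. The first coordinates of its elements form a $\pi$-group containing the $\pi$-maximal subgroup $L\cap M_1$ of $M_1$. Hence $L=(L\cap M_1)\times(L\cap M_2)$, and (1) follows.

(2) By (1) we may assume that $B$ is a term of the series. A subgroup with $\pi$-maximal projections is $\pi$-maximal, since a $\pi$-subgroup containing it has the same projections and hence the same order. The first assertion, applied to $B$, shows that $(H\cap B)^B$ is $G$-invariant.

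(3) By (1) we may assume $B=A$. Let $g\in G$. We may replace $H^g$ by any of its conjugates under $\langle H,H^g\rangle$. By induction we can so arrange that $H^gM=HM$. The subgroups $H\cap M$ and $H^g\cap M$ are conjugate in $M$, hence in their join, so we can also make them equal. Now $H$ and $H^g$ are $\pi$-Hall subgroups of the $\pi$-separable group $\langle H,H^g\rangle\le N_{HM}(H\cap M)$, and are conjugate in it.
\end{proof}

\begin{Lemma}\label{minnorm}
Let $S$ be a simple factor of a nonabelian minimal normal subgroup $M$ of $G$, and let $g_1,\dots,g_k$ be a right transversal for $N_G(S)$. If $U\le S$ and $U^S$ is $N_G(S)$-invariant, then the class of $V=U^{g_1}\times\dots\times U^{g_k}$ in $M$ is $G$-invariant. If $U$ is $\pi$-maximal, $\pi$-Hall or pronormal in $S$, then so is $V$ in $M$.
\end{Lemma}

\begin{proof}
The group $G$ permutes the classes $(U^S)^{g_i}$, and $V^M$ consists of all products with one factor from each of them. The last statement is checked coordinatewise.
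\end{proof}

We call a subgroup $H$ of a nonabelian simple group $S$ {\it stable} if $H^S$ is $\Aut(S)$-invariant.

\begin{Lemma}\label{solv}
Let $H$ be $\pi$-maximal in a nonabelian simple group $S$. If $H$ normalizes a solvable subgroup $B$ with $SB=\Aut(S)$, then $H$ is stable.
\end{Lemma}

\begin{proof}
The group $HB\cap S$ is $\pi$-separable and $B$-invariant. Apply Lemma~\ref{base}(2).
\end{proof}

By a group of Lie type we mean $O^{p'}(\bG^F)$, where $\bG$ is a simple algebraic group of adjoint type over $\overline{\mathbb F}_p$ and $F$ is a Steinberg endomorphism. Standard facts on these groups are taken from \cite{GLS,MT}. The Tits group is counted as sporadic.

\begin{Lemma}\label{defchar}
Let $S$ be a simple group of Lie type over $\mathbb F_q$ of characteristic $p\in\pi$, and let $H$ be a $\pi$-maximal subgroup containing a Sylow $p$-subgroup. Then $H=O_\pi(J)$ for a parabolic subgroup $J$. If $H$ is not stable, then $S$ is untwisted and $|\PSL_2(q)|$ divides $|H|$; in particular, $2,3\in\pi$.
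\end{Lemma}

\begin{proof}
By Tits' lemma \cite[Theorem~2.6.7]{GLS}, $O^{p'}(J)\le H\le J$ for a parabolic subgroup $J$, possibly $J=S$. As $J/O^{p'}(J)$ is abelian, $H=O_\pi(J)$. The class of $J$ is $\Aut(S)$-invariant if $S$ is twisted or $J$ is a Borel subgroup. Otherwise $O^{p'}(J)$ involves $\PSL_2(q)$.
\end{proof}

\begin{Lemma}\label{odd}
Let $S\le G\le\Aut(S)$ with $S$ nonabelian simple, and let $\Omega$ be the set of conjugacy classes of $\pi$-Hall subgroups of $S$. If $G$ has an orbit of odd length on $\Omega$, then it has a fixed point.
\end{Lemma}

\begin{proof}
It suffices to cover $\Omega$ by $\Aut(S)$-invariant sets of sizes $1$, $2$ and $4$. Indeed, an odd orbit then either is a fixed point or is the complement of a fixed point in such a set.

If $\{2,3\}\nsubseteq\pi$, then $|\Omega|\le2$ by \cite[Theorem~1.1]{RV10}. If $S$ is alternating or sporadic, then $|\Out(S)|$ divides $4$. So let $2,3\in\pi$, and let $S$ be of Lie type over $\mathbb F_q$ of characteristic $p$.

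Suppose $p\in\pi$. By Lemma~\ref{defchar}, $\Aut(S)$ acts on $\Omega$ through the symmetries of the Dynkin diagram, so its orbits have length at most $2$ unless $S=D_4(q)$. In that case a nonstable $\pi$-Hall subgroup would lie in a proper parabolic subgroup, and all prime divisors of $q+1$ would lie in $\pi$. This is impossible, since the indices $(q+1)(q^2+1)(q^3+1)$ and $(q^2+1)^2(q^2+q+1)(q^3+1)$ of the maximal parabolic subgroups are divisible by $q+1$.

For $p\notin\pi$ we use the classification in \cite[Lemmas~3.1, 4.3, 4.4, 6.7 and Section~7]{RV10}. If $S$ is not $\mathrm{PSp}_{2n}(q)$ with $n\ge2$, it divides the $\pi$-Hall subgroups into types, each consisting of one, two or four classes. The types are specified by the structure of the subgroup and, in classical groups, by the decomposition of the natural module that it preserves. So they are $\Aut(S)$-invariant. (For $D_4(q)$ there are at most two types, one solvable and one not, so triality preserves them too.)

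For $\mathrm{PSp}_{2n}(q)$ the classes are those of $\SL_2(q)\wr\Sym_n$. A $\pi$-Hall subgroup of $\Sym_n$ has one orbit or two orbits of distinct lengths, and a class is specified by choosing a class of $\pi$-Hall subgroups of $\SL_2(q)$ for each orbit. In $\SL_2(q)$ the $\pi$-Hall subgroups of a given isomorphism type form one or two classes. Fixing the isomorphism type for each orbit therefore gives an invariant set of one, two or four classes.
\end{proof}

{\it In the rest of this section $\pi\ne\varnothing$, $\{2,3\}\nsubseteq\pi$, and $r$ is the least prime in $\pi$.}

The main case is that of groups of Lie type in characteristic $p\notin\pi$. We show that containing a Sylow $r$-subgroup forces a $\pi$-maximal subgroup to normalize a maximal torus, apart from one exception in the Ree groups. The use of long root subgroups $\SL_2$ for $r=2$ goes back to Aschbacher \cite{Asch}. A subgroup of an algebraic group is {\it toral} if it lies in a torus.

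\begin{Lemma}\label{toral}
Let $L=O^{p'}(\bG^F)$ be a group of Lie type, not necessarily simple, with $p\notin\pi$. Let $X\le\Aut(L)$ be a $\pi$-group whose elements are induced by bijective endomorphisms of $\bG$. Suppose that $X\cap L$ is nontrivial and contains a Sylow $r$-subgroup $R$ of $L$. Then either $X$ normalizes a nontrivial toral subgroup of $L$, or $L$ has type ${}^2G_2$, $r=2$ and $R\unlhd X$.
\end{Lemma}

\begin{proof}
{\it Step 1.} In two cases we construct a subgroup $1\ne Q\le R$ and a closed connected subgroup $\bK\ge Q$ with $C_\bG(Q)=C_\bG(\bK)$. Let $\alpha$ be the highest root. Then $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$ for all roots $\beta\ne\pm\alpha$.

(a) {\it $r=2$, the rank of $\bG$ is at least $2$, and $L$ is not of type ${}^2G_2$.} Let $\bK\cong\SL_2$ be the $F$-stable subgroup corresponding to $\pm\alpha$, and let $Q\le\bK^F$ be quaternion of order $8$, with involution $z$. After conjugating, $Q\le R$. The root system $\{\pm\alpha\}\cup\alpha^\perp$ of $C_\bG(z)^\circ$ has at most four components. So $\bK$ has at most four conjugates under $C_\bG(z)$, and they commute pairwise. An element centralizing $Q$ therefore normalizes $\bK$. It centralizes $\bK$ because $Q$ is irreducible in $\SL_2$.

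(b) {\it $r=3$ and $L$ is $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$.} Let $q\equiv\varepsilon\pmod3$ with $\varepsilon=\pm1$. In the subgroup $\SL_2$ corresponding to $\pm\alpha$, take an $F$-stable torus $\bK$ with $|\bK^F|=q-\varepsilon$, and let $Q\le\bK^F$ have order $3$. This torus lies in a Sylow $\Phi_1$- or $\Phi_2$-torus of $\bG$, whose normalizer in $\bG^F$ has index prime to $3$ \cite[Theorems~25.11 and~25.19]{MT}. So we may assume that $Q$ lies in an abelian normal subgroup of $R$.

Up to conjugacy in $\bG$, the torus $\bK$ is the image of $\alpha^\vee$ and $Q=\langle x\rangle$ with $x=\alpha^\vee(\omega)$. The group $C_\bG(x)$ is generated by a maximal torus, the root subgroups with $\beta(x)=1$, and representatives of the Weyl group elements $w$ fixing $x$. If $\beta(x)=1$, then $\langle\beta,\alpha^\vee\rangle=0$. If $w$ fixes $x$, then $\alpha^\vee$ and $w\alpha^\vee$ agree modulo $3$ on all roots. Hence they agree on the roots other than $\pm\alpha,\pm w\alpha$, which span the whole space, and $w\alpha^\vee=\alpha^\vee$. Thus $C_\bG(Q)=C_\bG(\bK)$.

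Now let $E\le L$ be a minimal normal subgroup of $X$, chosen inside $\langle Q^X\rangle$ in cases (a) and (b). In these cases,
\begin{equation}\label{star}
\text{if }[E,Q]=1,\text{ then }E\text{ is toral.}
\end{equation}
Indeed, the images of $\bK$ under the endomorphisms inducing $X$ then generate a closed connected group containing $E$ in its center. Central semisimple elements of a connected group lie in each of its maximal tori.

Assume from now on that $E$ is not toral. In particular, $E$ is not cyclic.

\smallskip
{\it Step 2: $|E|$ is odd.} Then $E$ is an elementary abelian $s$-group, $s\ge r$, and $X$ is irreducible on it. By Steinberg's theorem \cite[Theorem~2.28]{St}, $s$ is a torsion prime for $\bG$. This leaves three cases.

{\it Case $\bG=\PGL_n$, $s\mid n$.} Here $L=\PSL_n^\pm(q)$, the minus sign denoting the unitary group. Commutators of preimages in $\GL_n$ define an alternating form on $E$, which is nonzero as $E$ is not toral. So $\GL_n^\pm(q)$ contains a scalar of order $s$, and $s\mid q^2-1$. The radical of the form consists of the $e$ such that $\langle e,f\rangle$ is toral for all $f\in E$. It is $X$-invariant and hence trivial. Therefore $|E|=s^{2k}$, the natural module is $U\otimes U'$ with $\dim U=s^k$, and preimages of the elements of $E$ form a basis of $\mathrm{End}(U)\otimes1$.

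Let $x\in\SL_n$ be a semisimple element that normalizes $E$ and has a simple eigenvalue. Denote Brauer character values by $\chi$. We have $x=x_1\otimes x_2$, and conjugation by $x_1$ is monomial in the above basis. Hence $|\chi(x_1)|^2\le|C_E(x)|$, that is, $|\chi(x)|^2\le n^2/|E:C_E(x)|$. Having a simple eigenvalue, $x$ does not commute with $\mathrm{End}(U)\otimes1$. So if $C_E(x)=E$, then $x$ is conjugate to $\lambda x$ for a scalar $\lambda\ne1$, and $\chi(x)=0$. Thus in all cases $|\chi(x)|\le n/\sqrt s$. If $x$ is an $s'$-element, then $[E,x]$ is nondegenerate, and we get $|\chi(x)|\le n/s$.

By Sylow's theorem these bounds apply to every $r$-element of $\SL_n^\pm(q)$ with a simple eigenvalue. If $r=2$, then $s\ge5$, and an element of order $4$ of a natural subgroup $\SL_2(q)$ gives $\chi(x)=n-2>n/s$. If $2<r<s$, the permutation matrix of an $r$-cycle gives $\chi(x)=n-r>n/s$. So $r=s$, and a suitable element of order $s$ in $\SL_2(q)$ gives
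$$n-2+2\cos(2\pi/s)\le n/\sqrt s$$
(in this formula alone, $\pi$ is the usual constant). This forces $s=3$ and $n\le7$, so $|E|=9$. But then $|X|$ is odd, and subgroups of odd order of $\GL_2(3)$ are reducible, a contradiction.

{\it Case $s=3$, $\bG$ of type $F_4$, $E_6$, $E_7$ or $E_8$.} Now $r=3$ and $|X|$ is odd, so $|E|>9$ as above. This excludes ${}^2F_4$, which has $3$-rank $2$, and we are in case (b). Since $E\unlhd R$ and $Q$ lies in an abelian normal subgroup of $R$, we have $[E,Q,Q]=1$. A linear group of odd order over $\mathbb F_3$ with no nontrivial normal $3$-subgroup contains no $x\ne1$ with $(x-1)^2=0$ \cite[Theorem~3.8.3]{Gor}. Applied to $X/C_X(E)$, this gives $[E,Q]=1$, contrary to \eqref{star}.

{\it Case $s=5$, $\bG$ of type $E_8$.} By \cite{Griess}, $|E|=5^3$ and $C_\bG(E)=E$. So $R/(R\cap E)$ embeds in $\GL_3(5)$, which has order $2^7\cdot3\cdot5^3\cdot31$. The order of $E_8(q)$ now forces $r=5$ and $|R|>5^3$. Thus $X$ induces on $E$ an irreducible $\{5,31\}$-group of order divisible by $5$. Its Fitting subgroup has order $31$. But the normalizer of such a subgroup in $\GL_3(5)$ has order $124\cdot3$, a contradiction.

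\smallskip
{\it Step 3: $|E|$ is even.} Then $r=2$, $p$ is odd and $3\nmid|X|$. The nonabelian simple groups of order prime to $3$ are the Suzuki groups $D=Sz(2^m)$, $m\ge3$ odd. We use the following facts \cite{Suz}. The order of $\Out(D)$ is odd. A Sylow $2$-subgroup $P$ of $D$ has no quaternion subgroups, and $P'=Z(P)$ is elementary abelian of order $2^m$. All involutions of $D$ are conjugate, and each element of order dividing $2^{2m}+1$ is inverted by an involution.

If $L$ has type $A_1$ or ${}^2G_2$, then $R$ is dihedral or elementary abelian of order $8$, so $E\le R$. As $3\nmid|X|$, we have $|E|\ne4$. This leaves only the exception in the statement. So we are in case (a), and by \eqref{star} it suffices to prove $[E,Q]=1$.

{\it Suppose that $E$ is nonabelian}, and let $D$ be one of its simple factors. Every Suzuki subgroup of $C_\bG(z)$ normalizes $\bK$, since it permutes at most four conjugates of $\bK$. It even centralizes $\bK$, since $\PGL_2$ has no elementary abelian subgroup of order $8$ in odd characteristic. If $D^z\ne D$, it follows that $Q$ centralizes $\{dd^z\mid d\in D\}$ and so acts on $\{D,D^z\}$. This is impossible because $z$ is a square in $Q$. So $D^z=D$. If $z$ centralizes $D$, then $[D,Q]=1$, as required.

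Otherwise, as $Q$ does not embed in $\Aut(D)$, there is $x\in Q$ with $D^x\ne D$. The involution $z$ centralizes a Sylow $2$-subgroup $P$ of $D$. Since $P$ permutes at most four conjugates of $\bK$, a subgroup of index at most $2$ in $P'$ normalizes $\bK$. It contains at least three involutions $y$, and the commutators $[y,x]=yy^x$ are distinct involutions of $\bK\cong\SL_2$. This is absurd.

{\it Suppose that $E$ is a $2$-group.} Put $E_0=N_E(\bK)\le C_E(z)$. Then $[E_0,Q]\le E\cap\bK\le\langle z\rangle$. If $Q=\langle x,y\rangle$ and $e\in C_E(z)\setminus E_0$, then $Q^e$ commutes with $Q$, so
\begin{equation}\label{comm}
[[e,x],y]=[x,y]=z.
\end{equation}
If $z\notin E$, we conclude that $C_E(z)=E_0=C_E(Q)$. For $x\in Q$ of order $4$, the nilpotent endomorphism $x-1$ of $E$ then has the same kernel as its square $z-1$. So it is zero, and $[E,Q]=1$.

Let $z\in E$. Then $|E:E_0|\le4$ and $|[E,x]|\le2|E:E_0|\le8$ for $x\in Q$. Put $\overline X=X/C_X(E)$, so that $O_2(\overline X)=1$ and $\overline Q$ is elementary abelian. An element $g\in\overline X$ of odd order inverted by $\overline x$ is a product of two conjugates of $\overline x$, whence
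\begin{equation}\label{two}
|[E,g]|\le|[E,x]|^2.
\end{equation}
If $E=E_0$ and $\overline x\ne1$, the Baer--Suzuki theorem provides such an element $g\ne1$. By \eqref{two} it has order $3$, which is impossible. So $E=E_0$ implies $[E,Q]=1$.

It remains to exclude $E\ne E_0$. In this case \eqref{comm} shows that $|\overline Q|=4$ and that, for each $x\in Q$ of order $4$, the group $\overline Q$ acts nontrivially on $[E,x]$ and $z\in[E,x]$. A subgroup of $\GL_3(2)$ of even order prime to $3$ is a $2$-group. So all elements of odd order in $C_{\overline X}(\overline x)$ fix $z$. The group $O_{2'}(\overline X)$ is generated by the centralizers in it of the three involutions of $\overline Q$. Hence it fixes $z$, and is trivial by irreducibility. Therefore $F^*(\overline X)$ is a direct product of Suzuki groups, and $\overline x$ fails to centralize some factor $D\cong Sz(2^m)$. Let $t$ be a primitive prime divisor of $2^{4m}-1$. Whether or not $\overline x$ normalizes $D$, it inverts an element $g\in DD^{\overline x}$ of order $t$. Then $|[E,g]|\ge2^{4m}>2^6$, contrary to \eqref{two}.
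\end{proof}

\begin{Lemma}\label{torus}
Let $S=O^{p'}(\bG^F)$ be simple, $p\notin\pi$, and let $H$ be a $\pi$-maximal subgroup containing a Sylow $r$-subgroup $R$. Then either $H$ normalizes an $F$-stable maximal torus of $\bG$, or $S$ has type ${}^2G_2$, $r=2$ and $R\unlhd H$.
\end{Lemma}

\begin{proof}
Assume that neither holds. Choose $\bM$ minimal among the $F$-stable connected reductive subgroups of maximal rank normalized by $H$. Its adjoint quotient $\bM_{\rm ad}$ is a nontrivial direct product of simple groups, on which $H$ and $F$ have commuting actions. The subgroup $A=O^{p'}(\bM^F)$ of $S$ is normalized by $H$, so $H\cap A$ contains a Sylow $r$-subgroup of $A$. Also, $A$ maps onto $\overline A=O^{p'}(\bM_{\rm ad}^F)$.

Let $\bD=\bL\times F(\bL)\times\dots\times F^{k-1}(\bL)$ be the product of an $F$-orbit of simple factors of $\bM_{\rm ad}$. The first coordinate identifies $O^{p'}(\bD^F)$ with $L=O^{p'}(\bL^{F^k})$. Let $X$ be the group induced on $L$ by $N_H(\bD)$. Its elements are induced by bijective endomorphisms of $\bL$ of the form $F^j\circ h$, $h\in H$. Moreover, $X\cap L$ contains the image of $H\cap A$ in $L$, and so a Sylow $r$-subgroup of $L$.

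Suppose $X\cap L\ne1$. A factor of type $G_2$ occurs only if $\bM=\bG$, so the exception in Lemma~\ref{toral} does not arise. That lemma gives a nontrivial $N_H(\bD)$-invariant toral subgroup of $\bD^F$. Its distinct $H$-conjugates lie in distinct conjugates of $\bD$, so they generate an $H$-invariant toral subgroup $E$ of $\bM_{\rm ad}^F$. The preimage of $C_{\bM_{\rm ad}}(E)^\circ$ in $\bM$ contradicts the minimality of $\bM$.

Thus $X\cap L=1$ for every $\bD$, and $H\cap A\le Z(\bM)$. By Lemma~\ref{base}(3), applied in $HA$, the group $\overline A$ is a $\pi'$-group. It is transitive on the pairs consisting of an $F$-stable Borel subgroup of $\bM_{\rm ad}$ and an $F$-stable maximal torus in it. By Lemma~\ref{base}(5), $H$ fixes such a pair. The preimage in $\bM$ of its torus is an $F$-stable maximal torus of $\bG$ normalized by $H$, a contradiction.
\end{proof}

\begin{Lemma}\label{Lie}
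In the situation of Lemma~{\rm\ref{torus}}, if $r$ divides $|S|$, then $H$ is stable.
\end{Lemma}

\begin{proof}
In the exceptional case of Lemma~\ref{torus}, apply Lemma~\ref{solv} to the solvable group $N_{\Aut(S)}(R)$. So let $H$ normalize an $F$-stable maximal torus $\bT=g\bT_0g^{-1}$, where $\bT_0$ is the standard torus, with Weyl group $W$. Let $w$ and $\overline H$ be the images in $W$ of $g^{-1}F(g)$ and $g^{-1}Hg$. Changing $g$ replaces $(w,\overline H)$ by $(v^{-1}wF(v),\overline H^v)$ with arbitrary $v\in W$; call such pairs equivalent.

By the Lang--Steinberg theorem, the equivalence class of $(w,\overline H)$ determines $H\bT$ up to conjugacy under $\bG^F=S\bT^F$, hence under $S$. It then determines $H^S$, because $H$ is $\pi$-maximal in the $\pi$-separable group $H\bT\cap S=H(\bT\cap S)$. So it suffices to show that $\Aut(S)$ preserves the equivalence class.

The group $\Aut(S)$ is generated by $\bG^F$, the field automorphisms and, for untwisted $S$, the graph automorphisms. Elements of $\bG^F$ preserve the equivalence class. The other generators come from endomorphisms that commute with $F$ and normalize $\bT_0$, and they act on pairs through their action on $W$. Field automorphisms act trivially on $W$. The graph automorphisms in types $A_n$, $E_6$ and $D_n$ with $n$ odd induce inner automorphisms of $W$.

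There remain the untwisted groups over $\mathbb F_q$ of types $B_2$, $G_2$, $F_4$ and $D_n$ with $n$ even. Let $n$ denote the rank and $f_w$ the characteristic polynomial of $w$. We have $\overline H\le C_W(w)$. Since $R\le N_S(\bT)$,
\begin{equation}\label{order}
f_w(q)_r\,|C_W(w)|_r=|\bG^F|_r.
\end{equation}
Let $e$ be the order of $q$ modulo $r$, or modulo $4$ if $r=2$. If $e\le2$, put $\varepsilon=(-1)^{e-1}$. All degrees of $W$ are even, so $|\bG^F|_r=(q-\varepsilon)_r^n|W|_r$. Factoring $f_w$ into cyclotomic polynomials shows that $f_w(q)_r<(q-\varepsilon)_r^n$ unless $w$ is the scalar $\varepsilon$. Hence for $e\le2$ we have $w=\pm1$, and $\overline H$ contains a Sylow $r$-subgroup of $W$.

Let $n\le4$. Then $W$ is a $\{2,3\}$-group. If $e\le2$, then $\overline H$ is a Sylow $r$-subgroup of $W$, and we are done. If $e>2$, then $r\ge5$ and $\overline H=1$. By \eqref{order}, the multiplicity of $\Phi_e$ in $f_w$ equals the number of degrees of $W$ divisible by $e$, and this number is positive. In types $B_2$, $G_2$, $D_4$ and $F_4$ every divisor of a degree is a regular number. So the elements of $W$ with this multiplicity form a single class \cite[Theorem~4.2]{Sp}. Graph automorphisms preserve characteristic polynomials, and hence this class.

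Let $S=D_n(q)$ with $n\ge6$ even, and let $W^*$ be the group of all signed permutations of degree $n$. The graph automorphism acts on $W$ as an element of $W^*\setminus W$. We need an element of $W^*\setminus W$ that centralizes $w$ and normalizes $\overline H$. If $r=2$, then $w=\pm1$ and $\overline H$ contains all even sign changes, so a single sign change will do.

Let $r$ be odd, so that $|\overline H|$ is odd. If $w$ has a negative cycle, let $u$ be that cycle. Otherwise, if $w$ has a cycle of odd length, let $u$ change all signs on its support. In either case $u\in C_{W^*}(w)\setminus W$. The $\overline H$-conjugates of $u$ have disjoint supports and are odd in number, and their product is the required element.

Finally, suppose that all cycles of $w$ are positive of even length, with $m_a$ cycles of length $2a$. The left side of \eqref{order} is then the $r$-part of $\prod_a(q^{2a}-1)^{m_a}a^{m_a}m_a!$, which is the order of a subgroup of $\GL_{n/2}(q^2)$. However,
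$$\frac{|\bG^F|_{p'}}{|\GL_{n/2}(q^2)|_{p'}}=\prod_{i=n/2}^{n-1}(q^{2i}-1)$$
is divisible by $r$, since the order of $q^2$ modulo $r$ is at most $n-1$. This contradicts \eqref{order}.
\end{proof}

\begin{Lemma}\label{alt}
Let $S=\Alt_n$, $n\ge5$, $n\ne6$, $r\le n$. Every $\pi$-maximal subgroup $H$ containing a Sylow $r$-subgroup is stable.
\end{Lemma}

\begin{proof}
Let $V\le H$ be generated by an $r$-cycle if $r$ is odd, and be a four-group moving four points if $r=2$. Suppose that the supports of $V$ and $V^h$, $h\in H$, meet but are distinct. For $r=2$ they share one, two or three points. Then $\langle V,V^h\rangle$ contains a $3$-cycle, is transitive on six points, or is $\Alt_5$, respectively, whereas $3\notin\pi$. For odd $r$ this group is transitive on fewer than $2r$ points and contains an $r$-cycle, so it is primitive. By Jordan's theorem it is $2$-transitive, whereas $2\notin\pi$.

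Thus the supports of the $H$-conjugates of $V$ are equal or disjoint. Conjugates with equal supports coincide; for odd $r$ this holds because a solvable transitive group of degree $r$ has a unique subgroup of order $r$. Let $B$ be the product of the normalizers of these conjugates in the symmetric groups on their supports. Then $B$ is solvable, is normalized by $H$, and contains an odd permutation. Apply Lemma~\ref{solv}.
\end{proof}

\begin{Lemma}\label{spor}
Let $S$ be sporadic with $\Out(S)\ne1$.
\begin{itemize}
\item[$(1)$] If $r\le3$, every $\pi$-maximal subgroup $H$ containing a Sylow $r$-subgroup is stable.
\item[$(2)$] If $r\ge5$, every nontrivial $\pi$-subgroup has a normal Sylow subgroup for the largest prime dividing its order.
\end{itemize}
\end{Lemma}

\begin{proof}
The group $S$ is one of $M_{12}$, $M_{22}$, $J_2$, $J_3$, $HS$, $McL$, $Suz$, $He$, $O'N$, $HN$, $Fi_{22}$, $Fi_{24}'$, ${}^2F_4(2)'$. We use the notation and the lists of maximal subgroups in \cite{Atlas,Wilson}.

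(1) Call a group {\it tight} if its Sylow $r$-subgroups are $\pi$-maximal. All $\{2,3\}$-groups are tight, and so are extensions of tight groups by tight groups. A group of order divisible by $6$ is tight if all its maximal subgroups of index prime to $r$ are tight. For each group in the following lists, every composition factor of such a maximal subgroup has order $2$ or $3$ or occurs earlier in the same list.
\begin{itemize}
\item $r=2$: $A_5$, $A_6$, $L_3(2)$, $A_7$, $A_8$, $L_3(4)$, $U_4(2)$, $U_4(3)$, $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $J_3$, $HS$, $McL$, $Suz$, $He$, $O'N$, $HN$, $Fi_{22}$, $Fi_{24}'$.
\item $r=3$: $A_5$, $A_6$, $A_7$, $A_8$, $L_3(3)$, $U_3(3)$, $L_3(4)$, $U_3(5)$, $U_4(2)$, $U_4(3)$, $U_5(2)$, $O_7(3)$, $M_{11}$, $M_{12}$, $M_{22}$, $J_2$, $J_3$, $HS$, $McL$, $Suz$, $He$, $HN$, $Fi_{22}$, $Fi_{24}'$, ${}^2F_4(2)'$.
\end{itemize}
So all these groups are tight, and in them $H$ is a Sylow subgroup. Two cases remain. The group ${}^2F_4(2)'$ has two classes of maximal subgroups of odd index, represented by a $\{2,3\}$-group and by $2.[2^8].5.4$. So for $r=2$ the subgroup $H$ is a Sylow subgroup or belongs to the latter class, and is stable. In $O'N$ the maximal subgroups of index prime to $3$ are the tight group $(3^2{:}4\times A_6).2$ and the solvable Sylow normalizer $3^4{:}2^{1+4}.D_{10}$. So for $r=3$ the subgroup $H$ normalizes a Sylow $3$-subgroup $R$, and Lemma~\ref{solv} applies to $N_{\Aut(S)}(R)$.

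(2) By Frobenius' normal complement theorem, it suffices to show that for primes $5\le s<t$ no $t$-element acts nontrivially on an $s$-subgroup. Unless $(S,s)=(HN,5)$, a Sylow $s$-subgroup has order at most $s^2$ or is nonabelian of order $s^3$. Its subgroups are then $2$-generated, and $t\nmid|\GL_2(s)|$. In $HN$ we have $t\in\{7,11,19\}$, and the order of $5$ modulo $t$ is at least $5$. But no maximal subgroup of $HN$ has order divisible by $5^5t$.
\end{proof}

\section{Proof of the main results}

{\it Proof of Theorem}~\ref{T1}. For $(3)\Rightarrow(2)$ take $B=A$. If (2) holds, then $N_{AP}(H)$ is $\pi$-separable and its index in $AP$ is the $\pi'$-number $|A:N_A(H)|$. This gives (1).

Assume (1). Then $A\in E_\pi$. We claim that every chief factor $M$ of $G$ below $A$ has a $G$-invariant class of $\pi$-Hall subgroups that are pronormal in $M$. Condition (1) passes to quotients, so we may assume that $M$ is a minimal normal subgroup, and clearly that it is nonabelian. As $G$ is transitive on the simple factors of $M$, we can choose a factor $S$ such that $N_P(S)$ is a Sylow $2$-subgroup of $N_G(S)$.

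If $2\notin\pi$, then $S$ has a single class of $\pi$-Hall subgroups \cite{Gross}. If $2\in\pi$, take $K\in\Hall_\pi(AP)$ containing $P$. Then $K\cap S\in\Hall_\pi(S)$ is normalized by $N_P(S)$, so the $N_G(S)$-orbit of its class has odd length. By Lemma~\ref{odd}, in both cases $N_G(S)$ fixes a class of $\pi$-Hall subgroups of $S$. Lemmas~\ref{base}(4) and~\ref{minnorm} prove the claim.

Apply Lemma~\ref{glue} to these classes. The resulting subgroup $H$ has $\pi$-Hall projections, so $H\in\Hall_\pi(A)$. For every $B\unlhd G$ the subgroup $H\cap B=H\cap(A\cap B)$ is pronormal in $G$.\qed

\medskip
{\it Proof of Theorem}~\ref{T2}. We use induction on $|G|$. We claim that every nonabelian composition factor $S$ of $G$ has a stable $\pi$-maximal subgroup, which is a $\pi$-Hall subgroup if $S\in E_\pi$. In proving this we may assume that $\Out(S)\ne1$ and $\varnothing\ne\pi\subseteq\pi(S)$. Let $r=\min\pi$, and regard $\Alt_6$ as $\PSL_2(9)$.

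Unless $S$ is sporadic and $r\ge5$, Lemmas~\ref{defchar}, \ref{Lie}, \ref{alt} and~\ref{spor}(1) give a prime $s\in\pi$ such that every $\pi$-maximal subgroup containing a Sylow $s$-subgroup is stable. Such subgroups exist and include all $\pi$-Hall subgroups, so the claim holds.

In the remaining case let $T$ be a Sylow subgroup of $S$ for the largest prime in $\pi$, and put $N=N_{\Aut(S)}(T)$. Then $\Aut(S)=SN$ and $|N|=2|N_S(T)|<|S|$. By induction, $N_S(T)$ has a $\pi$-maximal subgroup $U$ with $N$-invariant class, which is a $\pi$-Hall subgroup of $N_S(T)$ if there is one. It contains $T$. By Lemma~\ref{spor}(2), every $\pi$-subgroup of $S$ containing $T$ lies in $N_S(T)$. So $U$ is $\pi$-maximal in $S$, and is a $\pi$-Hall subgroup if $S\in E_\pi$. As $U$ is stable, the claim follows.

By Lemma~\ref{minnorm}, each chief factor of $G$ has a $G$-invariant class of $\pi$-maximal subgroups, which are $\pi$-Hall subgroups if the factor satisfies $E_\pi$. (For abelian factors this is trivial.) Lemma~\ref{glue}, applied to a full chief series, gives a subgroup $H$ satisfying (1) and (2). If $A\unlhd G$ and $A\in E_\pi$, then all chief factors of $G$ below $A$ satisfy $E_\pi$. By Lemma~\ref{glue}(1) the projections of $H\cap A$ to them are $\pi$-Hall subgroups, and (3) follows.\qed

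\medskip
{\it Proof of Corollary}~\ref{C1}. Necessity follows from Remark~\ref{R1} and Lemma~\ref{base}(1). Conversely, let $H$ be as in Theorem~\ref{T1}(2) and $X/A\in\Hall_\pi(G/A)$. Then $N_X(H)$ is $\pi$-separable, and its index $|G:X|\,|A:N_A(H)|$ in $G$ is a $\pi'$-number. So it contains a $\pi$-Hall subgroup of $G$. If $|G:A|$ is odd, then $AP=A$ and $G/A$ is solvable, which gives the last assertion.\qed

\medskip
{\it Proof of Corollary}~\ref{C2}. Combine Theorem~\ref{T2} and Remark~\ref{R2}.\qed

\medskip
{\it Proof of Corollary}~\ref{C3}. By Theorem~\ref{T2}, applied to $G\rtimes A$, some conjugacy class of $\pi$-maximal subgroups of $G$ is $A$-invariant. By Lemma~\ref{base}(5), $A$ fixes a member of this class.\qed

\end{document}
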